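\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\e}{\varepsilon}
\newcommand{\ob}{\overline{\omega}}
\newcommand{\sbar}{\overline{\sigma}}
\newcommand{\hc}{\mathrm{h.c.}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Classification of ground states for the Bose--Hubbard chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
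\begin{abstract}
We study the infinite volume ground states of the one dimensional Bose--Hubbard model, for arbitrary hopping strength, repulsion and chemical potential. We show that the extremal ground states are the gauge rotations of a single translation invariant state. In particular, there are no kinks, and there is exactly one gauge invariant ground state. Moreover, the ground state is unique in the interior of every Mott plateau. We assume neither periodicity of the states nor a spectral gap. The proof combines a duplication of the chain, a random loop representation and the comparison of a ground state with its own shift.
\end{abstract}
\maketitle

\section{Introduction}
A ground state of an infinite quantum lattice system is a state whose energy cannot be lowered by a local operation. In finite volume, the Perron--Frobenius theorem often gives a unique ground state for each value of the conserved quantities. This says little about the infinite system, which may have ground states that are not seen with the usual boundary conditions. For example, a translation invariant chain can have ground states that contain a kink. The complete list of ground states is known for few models, and the known cases rest on an exact solution, on frustration-freeness or on a small parameter. The purpose of this paper is to classify the ground states of the Bose--Hubbard chain at all values of its parameters.

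\subsection{The Bose--Hubbard chain}
The Bose--Hubbard model \cite{FWGF} is the basic lattice model of interacting bosons. In one dimension it is expected to have gapped Mott phases and a gapless superfluid phase, and it is not solvable by the Bethe ansatz; see the survey \cite{CCGOR}.

Each site $x\in\ZZ$ carries the space $\ell^2(\ZZ_{\geq0})$, with annihilation operator $a_x$ and number operator $n_x=a_x^*a_x$. Fix $J>0$, $U>0$ and $\mu\in\mathbb{R}$. The formal Hamiltonian is
\begin{equation}\label{eq:H}
H=\sum_{x\in\ZZ}\Big(-J(a_x^*a_{x+1}+a_{x+1}^*a_x)+\frac U2\,n_x(n_x-1)-\mu n_x\Big).
\end{equation}
Let $\cP$ be the algebra of polynomials in the $a_x$ and $a_x^*$. Let $\cA$ be the algebra generated by $\cP$ and the projections $\mathbf{1}_{\{n_x=0\}}$. It has countable dimension, and it contains the matrix units $|\eta\rangle\langle\eta'|$ of the occupation basis of every finite interval. For $A\in\cA$, the commutator $[H,A]$ is a well defined element of $\cA$.

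A \emph{state} is a linear functional on $\cA$ that is given on each finite interval by a density matrix under which the $n_x$ have finite moments of all orders. We use the topology of pointwise convergence on $\cA$.

\begin{defin}[Ground state]\label{def:gs}
A state $\omega$ is a ground state if $\sup_x\omega(n_x)<\infty$ and
\begin{equation}\label{eq:gs}
\omega(A^*[H,A])\geq0\qquad\text{for all }A\in\cP.
\end{equation}
\end{defin}
Condition \eqref{eq:gs} is the standard algebraic definition \cite{BKR,BR}. The bound on the density is the only assumption on the behavior of $\omega$ at infinity.

The model has two symmetries that concern us. The \emph{shifts} are given by $\tau_y(a_x)=a_{x+y}$, and the \emph{gauge rotations} by $\gamma_\theta(a_x^*)=e^{i\theta}a_x^*$. We say that $A$ has \emph{charge} $k$ if $\gamma_\theta A=e^{ik\theta}A$ for all $\theta$. Observables of charge zero, which are those that conserve the number of particles, are called \emph{neutral}.

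\subsection{Main results}
Let $\cG$ be the set of ground states. By Lemma \ref{lem:moment} below, it is non-empty, convex and compact. It is therefore the closed convex hull of the set $\cG_e$ of its extreme points.

\begin{theorem}\label{thm:main}
For all $J>0$, $U>0$ and $\mu\in\mathbb{R}$, there is a translation invariant pure state $\omega_*$ such that
\[
\cG_e=\{\omega_*\circ\gamma_\theta\}_{\theta\in[0,2\pi)}.
\]
In particular, every ground state is translation invariant, and all ground states agree on neutral observables.
\end{theorem}

\begin{cor}\label{cor:limit}
There is exactly one gauge invariant ground state $\ob$. Every sequence of ground states on growing rings, or on intervals increasing to $\ZZ$, converges to $\ob$ on neutral observables.
\end{cor}

Let $\varrho(\mu):=\ob(n_0)$ be the density. An interval on which $\varrho$ is constant is called a \emph{Mott plateau}.

\begin{cor}\label{cor:mott}
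If $\mu$ lies in the interior of a Mott plateau, then $\cG=\{\ob\}$.
\end{cor}

\begin{remark}
For the remaining values of $\mu$, we do not decide whether the orbit in Theorem \ref{thm:main} is a single point. This is the question of the absence of off-diagonal long range order at zero temperature. One expects a single point. The general criterion for this assumes a finite susceptibility \cite{Mom}, and $U(1)$ symmetry can be broken in other quantum chains \cite{Nah}. Theorem \ref{thm:main} says that a global phase is the only possible source of non-uniqueness.
\end{remark}

\subsection{The proof idea}
We work with two copies of the chain, with annihilation operators $a_x$ and $a'_x$, and pass to the variables $b_x=(a_x+a'_x)/\sqrt2$ and $c_x=i(a_x-a'_x)/\sqrt2$. In the occupation basis of these two \emph{colors}, the off-diagonal entries of the duplicated Hamiltonian are non-positive. Hence states of very low energy give a non-negative expectation to every monomial that conserves the total particle number and the parity of the color $c$. We call this property \emph{sign-freeness}.

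A difference between the two copies is detected by an odd monomial with a non-real expectation. Suppose that a ground state $\omega$ has a defect near the origin. We put $\omega$ on the first copy and a distant shift of $\omega$ on the second. The copies then differ at two places, in opposite ways, and the product of two odd monomials placed there violates sign-freeness.

The difficulty is to show that a product of two arbitrary ground states is sign-free. On a long interval, a ground state has an excess energy of order one. For periodic states this is enough, since the excess is spread over the interval. It is not enough for a single defect, because the energy gained by removing the sign may be much smaller than the cost at the boundary.

We therefore have to move a long piece of $\omega$ to a finite ring at an arbitrarily small cost. We do so by swapping it with a piece of the ground state of the ring. The swap cross-wires the two copies at two bonds, and the main step is to show that a local operation can repair a cross-wired bond almost for free (Proposition \ref{prop:seam}). In a loop representation, cross-wiring gives a minus sign to each loop of color $c$ that crosses the bond an odd number of times. A small penalty on the color $c$ makes long loops of this color rare, and short loops contribute only a boundary term. The Stieltjes moment problem then turns this imaginary time estimate into a local operator.

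\subsection{Related literature}
Araki and Matsui \cite{AM} found all ground states of the spin-$\frac12$ XY chain using free fermions. This covers hard-core bosons, which is the case $U=\infty$ of \eqref{eq:H}. The ground states of the ferromagnetic XXZ chains, which include kinks, were classified in \cite{Mat96,KN}. Perturbative classifications were obtained in \cite{Mat05} for the strongly anisotropic XXZ antiferromagnet, and in \cite{Yar} for weak perturbations of non-interacting gapped systems.

Recently, Ryan \cite{Rya} studied the thermodynamic limit and the decay of correlations in the critical XXZ chain. He notes that the XY point is the only member of that family for which he knows a proof of uniqueness of the ground state. Tasaki \cite{Tas} proved uniqueness among translation invariant ground states for the spin-one Heisenberg chain, leaving the other ground states open.

For lattice bosons, the Mott phase at small hopping was analyzed by expansions in \cite{Uel99,FFU}, and the infinite volume dynamics and KMS states were constructed in \cite{DLL}. We are not aware of an earlier result that excludes non-periodic ground states of \eqref{eq:H} at finite $U$ and positive density outside a perturbative regime.

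Several of our tools have a long history. Duplicated variables go back to Ginibre \cite{Gin}; see \cite{BLU} for the quantum XY model, and \cite{vEL} for a loop representation of two copies of the classical one. Our loops are of the type introduced for spin systems in \cite{Tot,AN,Uel13}. The bound on the excess energy is from \cite{BKR}. Exchanging pieces of two minimizers is the basic device of Aubry--Mather theory \cite{ALD}. The comparison of a state with its shift was used for the planar Ising model in \cite{Aiz}. For stationary distributions of particle systems, it is combined in \cite{BLM,Lin} with the principle of \cite{Lig} that discrepancies of opposite types cannot coexist. Proposition \ref{prop:neutral} is a quantum version of that argument.

\subsection*{Outline}
Section \ref{sec:pre} collects a priori bounds and defines the duplicated chain. Section \ref{sec:TI} treats periodic states, and identifies the behavior of a general ground state far from the origin. In Section \ref{sec:seam} we repair a cross-wired bond, and in Section \ref{sec:glue} we move a ground state to a ring. In Section \ref{sec:shift} we compare a ground state with its shift and prove the main results. Appendix \ref{sec:loop} derives the loop representation.

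\subsection*{Notations}
We write $H_\Gamma$ for the Hamiltonian on an interval $\Gamma$ with free boundary, and $H_N$ for the Hamiltonian on the ring whose sites are the integers in $(-N/2,N/2]$. A hat, as in $\widehat H_N$, means that the lowest eigenvalue has been subtracted. We identify a density matrix with its expectation functional. A state $\varphi$ is \emph{dominated} by $\omega$ if their density matrices satisfy $\varphi\leq C\omega$ on all intervals, with one constant $C$. An element of $\cA$ is called \emph{finite} if it is a finite linear combination of matrix units of some interval. Integrals over $\theta$ are taken with respect to the uniform probability measure on $[0,2\pi)$. Constants may depend on $J,U,\mu$ and may change from line to line.

\section{Some preliminaries}\label{sec:pre}
\subsection{Moment and energy bounds}
We need the first lemma for a slightly larger class of Hamiltonians. Replace $\ZZ$ by a finite or countable set, and replace the hopping term by $-\sum_{x\neq y}J_{xy}a_x^*a_y$. Here $(J_{xy})$ is Hermitian, has finitely many non-zero entries in each row, and satisfies $\sum_y|J_{xy}|\leq10J$.

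\begin{lemma}\label{lem:moment}
There is $\alpha=\alpha(J,U,\mu)>0$ such that every ground state $\omega$ of such a Hamiltonian satisfies $\omega(e^{\alpha n_x})\leq2$ for all $x$.
\end{lemma}
\begin{proof}
Write $(n)_k=n(n-1)\cdots(n-k+1)$, $M_k(x)=\omega((n_x)_k)$ and $m_k=\sup_xM_k(x)$. We have
\[
[H,a_x^k]=k\sum_yJ_{xy}a_x^{k-1}a_y+\mu k\,a_x^k-Uk\,a_x^*a_x^{k+1}-\frac U2k(k-1)a_x^k.
\]
So \eqref{eq:gs} with $A=a_x^k$ and the Cauchy--Schwarz inequality give
\[
UM_{k+1}(x)\leq|\mu|M_k(x)+\sum_y|J_{xy}|\,M_k(x)^{1/2}\,\omega\big((n_x)_{k-1}n_y\big)^{1/2}.
\]
By treating the cases $n_y\leq n_x$ and $n_y>n_x$ separately, we get
\[
(n_x)_{k-1}n_y\leq(n_x)_k+(k-1)(n_x)_{k-1}+(n_y)_k.
\]
Hence $m_{k+1}\leq C(m_k+km_{k-1})$ for $k\geq1$. Since $m_1$ is finite and $m_2\geq m_1^2-m_1$, the case $k=1$ yields $m_1\leq C$. By induction, $m_k\leq C_1^kk!$. Now use $(1+t)^n=\sum_kt^k(n)_k/k!$ with $t=1/(2C_1)$.
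\end{proof}

A sequence of states with bounded local moments of every order has a convergent subsequence. Thus $\cG$ is compact, and it contains the limit points of finite volume ground states. Moment bounds also let us replace $A\in\cA$ by the finite element $PAP$, where $P$ projects on configurations with at most $k$ particles in an interval supporting $A$. The error in the expectations considered below tends to zero as $k\to\infty$, uniformly over shifts of $A$ when the moments are bounded uniformly in $x$. We call this \emph{truncation}.

\begin{lemma}\label{lem:energy}
Let $\omega\in\cG$.
\begin{enumerate}
\item For all $A\in\cA$ we have $\omega(A^*[H,A])\geq0$ and $\omega([H,A])=0$. Two ground states that agree on the polynomials of charge $k$ agree on all elements of $\cA$ of charge $k$.
\item We have $\omega(\widehat H_\Gamma)\leq C$ for every finite interval $\Gamma$.
\end{enumerate}
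\end{lemma}
\begin{proof}
(1) Each $A\in\cA$ is a finite sum $\sum_iA_if_i$, where $A_i$ is a product of creation and annihilation operators and $f_i$ is a bounded function of $(n_x)_{x\in\Lambda}$ for a finite $\Lambda$. Both $\omega(A)$ and $\omega(A^*[H,A])$ are continuous in the $f_i$ for the $L^2$ norm of a finite measure on $\ZZ^\Lambda$. This measure is a finite sum of translates of polynomially weighted laws of $(n_x)_{x\in\Lambda}$. It has an exponential moment by Lemma \ref{lem:moment}, so polynomials are dense in its $L^2$ space. This proves the first and the last claim. The second follows by applying the first to $A+z$ for all $z\in\mathbb{C}$.

(2) Let $\psi$ be a ground vector of $H_\Gamma$ with a definite particle number. Apply (1) to $A=|\psi\rangle\langle\eta|$ and sum over the configurations $\eta$ of $\Gamma$. The hopping terms across the boundary of $\Gamma$ have zero expectation in $\psi$. So $\omega(\widehat H_\Gamma)$ is at most the absolute value of their expectation in $\omega$, which is bounded.
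\end{proof}

\subsection{Ergodic states and pure states}
Let $\mathfrak{A}$ be the separable $C^*$-algebra generated by the identity and the finite elements. Our states define states on $\mathfrak A$, and purity refers to this algebra. A state is \emph{$p$-periodic} if it is invariant under $\tau_p$. We use the following standard facts \cite[Sections 2.6 and 4.3]{BR}, for one and for two copies of the chain.
\begin{enumerate}
\item[(F1)] Every $p$-periodic state is an integral of ergodic $p$-periodic states. If $\omega$ is ergodic and $Z_L=L^{-1}\sum_{j=1}^L\tau_{pj}A-\omega(A)$, then $\omega(Z_L^*Z_L)\to0$.
\item[(F2)] If $\omega$ is pure, then $\omega(A\,\tau_xB)-\omega(A)\,\omega(\tau_xB)\to0$ as $|x|\to\infty$.
\end{enumerate}
By monotone convergence, almost every ergodic component of a state in our sense is again locally given by density matrices with finite moments. The same holds for a state of $\mathfrak A$ that is bounded by a multiple of one of our states. By truncation, (F1) and (F2) hold for $A,B\in\cA$ whenever the moments are bounded uniformly in $x$.

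\subsection{The duplicated chain}
Take a second copy of the chain, with operators $a'_x$, and let $\bH=H\otimes1+1\otimes H$. Shifts act on both copies unless we say otherwise. Define
\[
b_x=\frac{a_x+a'_x}{\sqrt2},\qquad c_x=\frac{i(a_x-a'_x)}{\sqrt2},\qquad s_x=n_x+n'_x=b_x^*b_x+c_x^*c_x.
\]
The $b_x$ and $c_x$ are independent bosonic modes. Since $b_x^2+c_x^2=2a_xa'_x$, we have
\begin{equation}\label{eq:dup}
\bH=\sum_x\Big(-J(b_x^*b_{x+1}+c_x^*c_{x+1}+\hc)-\frac U4(b_x^2+c_x^2)^*(b_x^2+c_x^2)+\frac U2s_x(s_x-1)-\mu s_x\Big).
\end{equation}
In the occupation basis of $b$ and $c$, the off-diagonal entries of $\bH$ are non-positive. The non-zero ones correspond to two kinds of \emph{moves}: a particle hops, or two particles of the same color at the same site both change color.

A \emph{sector} of an interval or a ring is the finite set of configurations with a given total number of particles and a given parity of the number of $c$ particles. Each sector is connected by moves, since we can bring all particles to one site and recolor them there in pairs. This uses $U>0$.

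A \emph{monomial} is a product of operators $b_x,b_x^*,c_x,c_x^*$. Its matrix entries are non-negative. It is \emph{balanced} if it has equally many creation and annihilation operators, and it is \emph{even} or \emph{odd} according to the number of its factors of color $c$. A balanced polynomial is a linear combination of balanced monomials. Exchanging the two copies changes the sign of the odd monomials and fixes the even ones.

\begin{defin}
A state $\sigma$ of the duplicated chain is sign-free if $\sigma(M)\geq0$ for every even balanced monomial $M$.
\end{defin}

We call $A\in\cP$ \emph{real} if it has real coefficients as a polynomial in the $a_x,a_x^*$. Real neutral polynomials span all neutral polynomials.

\begin{lemma}\label{lem:swap}
Suppose that $\sigma(M)$ is real for every balanced monomial $M$. Then $\sigma(B\otimes A)=\overline{\sigma(A\otimes B)}$ for all real neutral polynomials $A,B$.
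\end{lemma}
\begin{proof}
We have $\sqrt2\,a_x=b_x-ic_x$ and $\sqrt2\,a'_x=b_x+ic_x$. So $A\otimes B$ and $B\otimes A$ expand into the same balanced monomials, with complex conjugate coefficients.
\end{proof}

\section{Translation invariant ground states}\label{sec:TI}
Let $E_L$ be the lowest eigenvalue of $H_{[1,L]}$. Products of vectors with definite particle numbers show that $E_L$ is subadditive, and $E_L\geq-CL$. Hence $e:=\lim E_L/L=\inf E_L/L$ exists. Every periodic state has energy per site at least $e$, and we call it \emph{minimal} if equality holds. A minimal state $\omega$ satisfies
\begin{equation}\label{eq:minimal}
\sup_\Gamma\omega(\widehat H_\Gamma)\leq\sup_\Gamma\big(\omega(H_\Gamma)-e|\Gamma|\big)<\infty.
\end{equation}
Periodic ground states are minimal by Lemma \ref{lem:energy}. Almost every ergodic component of a minimal state is minimal.

Let $\omega_N$ be the normalized projection on the ground space of $H_N$, and fix a limit point $\ob$ of $\omega_N$. It is a ground state, and it is invariant under shifts and gauge rotations. Since $e^{-\beta H_N}$ has non-negative entries,
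\begin{equation}\label{eq:PF}
\ob(A)\geq0\quad\text{for every product $A$ of operators $a_x,a_x^*$.}
\end{equation}

\begin{prop}\label{prop:TI}
Let $A,B$ be neutral polynomials.
\begin{enumerate}
\item Every minimal periodic state $\omega$ satisfies $\omega(A)=\ob(A)$. In particular, $\omega_N\to\ob$.
\item If $\sigma$ is a translation invariant state of the duplicated chain with minimal marginals, then $\sigma(A\otimes B)=\ob(A)\,\ob(B)$.
\end{enumerate}
\end{prop}

The proof requires a quantitative form of the Perron--Frobenius theorem, which we will use again in Section \ref{sec:glue}.

Let $\bH_\Gamma$ be the duplicated Hamiltonian on a finite interval or ring $\Gamma$. In each sector, let $\mathbf L$ be $\bH_\Gamma$ minus its lowest eigenvalue in that sector, and let $\Psi>0$ be the corresponding eigenvector. Thus $0\leq\mathbf L\leq\widehat\bH_\Gamma$ and $\mathbf L\Psi=0$. Given a density matrix $\rho$, write its block diagonal part as $\sum_j|\Phi_j\rangle\langle\Phi_j|$, with each $\Phi_j$ supported in one sector, and set $F_j=\Phi_j/\Psi$. For $\Lambda\subseteq\Gamma$, define
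\[
D_\Lambda(\rho):=\sum_j\sum_{\{\eta,\eta'\}}|\bH_\Gamma(\eta,\eta')|\,\Psi(\eta)\Psi(\eta')\,|F_j(\eta)-F_j(\eta')|^2,
\]
where the inner sum runs over the pairs related by a move inside $\Lambda$. Expanding the square gives $D_\Gamma(\rho)=\rho(\mathbf L)$. Hence, for disjoint intervals $\Lambda_i$,
\begin{equation}\label{eq:Dsum}
\sum_iD_{\Lambda_i}(\rho)\leq\rho(\widehat\bH_\Gamma).
\end{equation}

\begin{lemma}\label{lem:sign}
Let $M$ be an even balanced monomial supported in an interval $\Lambda$. Suppose that $\Gamma$ contains $\Lambda$ and its two neighbors. Then for $t\in(0,1)$,
\[
\operatorname{dist}\big(\rho(M),[0,\infty)\big)\leq C\sqrt t+C_t\sqrt{D_\Lambda(\rho)}.
\]
The constants depend on $M$ and $\Lambda$, on an upper bound for $\rho(\widehat\bH_\Gamma)$, and on upper bounds for finitely many moments of the $s_x$ with $x$ in or next to $\Lambda$. They do not otherwise depend on $\rho$ or $\Gamma$, and $C$ does not depend on $t$.
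\end{lemma}
\begin{proof}
All operators below preserve sectors, so we may assume that $\rho$ is block diagonal. Write $\eta\sim\eta'$ if the two configurations lie in the same sector and agree outside $\Lambda$. We first show that, for most $\eta$, the values of $\Psi$ on the class of $\eta$ are not much smaller than $\Psi(\eta)$.

Let $-W$ be the sum of the hopping terms across the boundary of $\Lambda$, and set $K=e^{-t(\mathbf L+W)}$. By the Trotter formula, $0\leq K\leq e^{-t\mathbf L}$ entrywise. So $u:=K\Psi/\Psi$ takes values in $[0,1]$. Using the symmetry of $K$ and the inequality $2|F(\eta)F(\eta')|\leq|F(\eta)|^2+|F(\eta')|^2$, we get
\[
\sum_\eta\rho(\eta,\eta)u(\eta)\geq\rho(K)\geq1-t\rho(\mathbf L+W)\geq1-Ct.
\]
Call $\eta$ \emph{good} if $u(\eta)\geq\frac12$ and $\eta$ has at most $1/t$ particles in $\Lambda$. The projection $P$ on good configurations satisfies $\rho(1-P)\leq Ct$.

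In each sector, $K$ is a multiple of $e^{-t\bH_\Lambda}\otimes e^{-t\bH_{\Gamma\setminus\Lambda}}$. The entries of $e^{-t\bH_\Lambda}$ are strictly positive within each sector of $\Lambda$, and zero between different sectors. Only finitely many sectors of $\Lambda$ occur among good configurations. Hence there is $c_t>0$ such that $K(\eta',\cdot)\geq2c_tK(\eta,\cdot)$ whenever $\eta$ is good and $\eta'\sim\eta$. For such pairs,
\begin{equation}\label{eq:harnack}
\Psi(\eta')\geq K\Psi(\eta')\geq2c_tK\Psi(\eta)\geq c_t\Psi(\eta).
\end{equation}
Join $\eta$ to $\eta'$ by a simple path of moves inside $\Lambda$. The bound \eqref{eq:harnack} holds along the whole path. The length of the path, and the number of pairs whose path uses a given move, are bounded in terms of $t$ and $\Lambda$. The non-zero off-diagonal entries of $\bH_\Gamma$ are bounded away from zero. Therefore
\begin{equation}\label{eq:path}
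\sum_j\sum_{\eta\text{ good}}\ \sum_{\eta'\sim\eta}\Psi(\eta)^2|F_j(\eta)-F_j(\eta')|^2\leq C_tD_\Lambda(\rho).
\end{equation}

The operators $M^*M$ and $MM^*$ are diagonal and have bounded expectations. So the Cauchy--Schwarz inequality gives $|\rho(M)-\rho(PMP)|\leq C\sqrt t$. Next, $M(\eta',\eta)$ vanishes unless $\eta'\sim\eta$, and
\[
\rho(PMP)=\sum_j\sum_{\eta\sim\eta'\text{ good}}M(\eta',\eta)\Psi(\eta)\Psi(\eta')\Big(|F_j(\eta)|^2+F_j(\eta)\overline{\big(F_j(\eta')-F_j(\eta)\big)}\Big).
\]
The first term in the bracket contributes a non-negative number. For the second, we use $M(\eta',\eta)\leq C_t$ and $\Psi(\eta')\leq\Psi(\eta)/c_t$, which is \eqref{eq:harnack} with the roles exchanged. By the Cauchy--Schwarz inequality and \eqref{eq:path}, it contributes at most $C_t\sqrt{D_\Lambda(\rho)}$ in absolute value.
\end{proof}

\begin{lemma}\label{lem:real}
Let $\sigma$ be a $p$-periodic state of the duplicated chain with minimal marginals. Then $\sigma(M)$ is real for every balanced monomial $M$.
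\end{lemma}
\begin{proof}
By (F1) we may assume that $\sigma$ is ergodic. Let $M$ be even and supported in $\Lambda$, and let $\rho$ be the restriction of $\sigma$ to $[-L,L]$. By \eqref{eq:minimal} and \eqref{eq:Dsum}, some translate $\Lambda+pj$ in the interior of $[-L,L]$ has $D_{\Lambda+pj}(\rho)=O(1/L)$. We apply Lemma \ref{lem:sign} to $\tau_{pj}M$, and let $L\to\infty$ and then $t\to0$. This shows that $\sigma$ is sign-free.

If $M$ is odd, then $M\,\tau_{pj}M$ is even. By (F1), $\sigma(M)^2=\lim_LL^{-1}\sum_{j=1}^L\sigma(M\,\tau_{pj}M)\geq0$, so $\sigma(M)$ is real.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:TI}]
We may assume that $A$ and $B$ are real. Lemmas \ref{lem:real} and \ref{lem:swap}, applied to $\omega\otimes\ob$, show that $\omega(A)$ is the complex conjugate of $\ob(A)$. The latter is real by \eqref{eq:PF}, so the two are equal. Every limit point of $\omega_N$ is a minimal gauge invariant ground state, and hence equals $\ob$. This proves (1).

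Applying (1) to ergodic components and using (F1), we see that for every minimal $p$-periodic state $\omega$,
\begin{equation}\label{eq:LLN}
\frac1L\sum_{j=1}^L\tau_{pj}B\longrightarrow\ob(B)\quad\text{in mean square under }\omega.
\end{equation}
For (2), note that $\sigma_m:=\sigma\circ(\mathrm{id}\otimes\tau_m)$ satisfies the same assumptions as $\sigma$. We apply Lemma \ref{lem:swap} first to $\sigma$ and then to $\sigma_m$, and get
\[
\sigma(\tau_mA\otimes B)=\overline{\sigma(B\otimes\tau_mA)}=\overline{\sigma_m(B\otimes A)}=\sigma(A\otimes\tau_mB).
\]
Replacing $B$ by $\tau_mB$ gives $\sigma(A\otimes B)=\sigma(A\otimes\tau_{2m}B)$ for all $m$. Now average over $m$ and use \eqref{eq:LLN} with $p=2$.
\end{proof}

\begin{cor}\label{cor:far}
Let $\varphi$ be dominated by a ground state. For $A\in\cA$ and a neutral polynomial $B$,
\[
\lim_{L\to\infty}\frac1{2L+1}\sum_{|x|\leq L}\big|\varphi(A\,\tau_xB)-\varphi(A)\,\ob(B)\big|=0.
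\]
\end{cor}
\begin{proof}
By truncation and linearity, we may assume that $A\geq0$ is finite, that $\varphi(A)>0$ and that $\ob(B)=0$. Let $\varphi_A=\varphi(A^{1/2}\,\cdot\,A^{1/2})/\varphi(A)$. Outside the support of $A$, this state is dominated by a ground state. So its moments are bounded uniformly in $x$, and $\varphi_A(\widehat H_\Gamma)$ is bounded over all intervals $\Gamma$ that avoid the support of $A$.

It follows that every limit point $\sigma$ of $(2L+1)^{-1}\sum_{|x|\leq L}(\varphi_A\otimes\varphi_A)\circ\tau_x$ is translation invariant with minimal marginals. By Proposition \ref{prop:TI}, $\sigma(B\otimes B^*)=0$. Thus the averages of $|\varphi_A(\tau_xB)|^2$ tend to zero.
\end{proof}

Since $\cA$ has countable dimension, for any finite family of such states there is a sequence $x_k\to\infty$ with
\begin{equation}\label{eq:far}
\varphi(A\,\tau_{\pm x_k}B)\longrightarrow\varphi(A)\,\ob(B)
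\end{equation}
for every $\varphi$ in the family, every $A\in\cA$ and every neutral polynomial $B$.

\section{Cross-wiring the two copies}\label{sec:seam}
The hopping term of $\bH$ on the bond $\{0,1\}$ is $w=-J(a_0^*a_1+a_0'^*a_1'+\hc)$. To \emph{cross-wire} the bond is to replace $w$ by $-J(a_0^*a_1'+a_0'^*a_1+\hc)$. This reverses the sign of the hopping of color $c$, so it adds to $\bH$ the term
\[
V:=2J(c_0^*c_1+c_1^*c_0).
\]
For a polynomial $B$ in the two copies, let $\cK B:=[\bH,B]+VB$. We write $\sbar:=\ob\otimes\ob$.

\begin{prop}\label{prop:seam}
For every $\kappa>0$ there is a balanced polynomial $B$ with $\sbar(B^*B)=1$ and $\sbar(B^*\cK B)\leq\kappa$.
\end{prop}

We prove this with the help of two small parameters. For $\e\in[0,1]$, let $\bH_N^\e$ be the Hamiltonian \eqref{eq:dup} on the ring, with all hopping terms of color $c$ multiplied by $e^{-\e}$. Let $\sigma_N^\e$ be the normalized projection on its ground space. For $\delta\in(0,1]$, let $V^{\delta,\e}$ be $V+\delta w$, again with the terms of color $c$ multiplied by $e^{-\e}$. Adding $V^{\delta,\e}$ to $\bH^\e_N$ multiplies the hopping on $\{0,1\}$ by $1+\delta$ for the color $b$, and by $\delta-1$ for the color $c$.

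Let $\gamma'_\theta$ be the gauge rotation of the second copy. In the variables $a,a'$, both $\bH_N^\e$ and $\bH_N^\e+\gamma'_\theta V^{\delta,\e}$ are covered by Lemma \ref{lem:moment}. Using a ground vector of the latter as a trial vector for the former, we get
\begin{equation}\label{eq:lower}
\widehat\bH_N^\e+\gamma_\theta'V^{\delta,\e}\geq-C_0
\end{equation}
uniformly in $N,\e,\delta,\theta$.

A \emph{loop} is a closed curve in $(\ZZ/N\ZZ)\times(\mathbb{R}/\beta\ZZ)$ made of vertical segments and of hops between neighboring sites. It may turn back in time. Fix $T\in(0,\beta)$. For a loop $\ell$, let $h(\ell)$ be its number of hops, and let $k(\ell)$ be its number of hops across $\{0,1\}$ at times in $(0,T)$. The following lemma is proved in Appendix \ref{sec:loop}.

\begin{lemma}[Loop representation]\label{lem:loop}
There is a positive measure $\mathfrak m$ on finite collections of loops, which is invariant under space and time shifts and does not depend on $\e,\delta,T$, such that
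\begin{align*}
Z(\e)&:=\tr e^{-\beta\bH_N^\e}=\int\prod_\ell\big(1+e^{-\e h(\ell)}\big)\,d\mathfrak m,\\
Z_T(\e)&:=\tr\big(e^{-(\beta-T)\bH_N^\e}e^{-T(\bH_N^\e+V^{\delta,\e})}\big)=\int\prod_\ell\big((1+\delta)^{k(\ell)}+(\delta-1)^{k(\ell)}e^{-\e h(\ell)}\big)\,d\mathfrak m.
\end{align*}
Let $\EE_\e$ be the expectation obtained by normalizing the first integral. Under $\EE_\e$, the mean number of vertical segments through a point is the Gibbs expectation of $s_0$. The mean number of hops per bond and unit time is the Gibbs expectation of $J(b_0^*b_1+e^{-\e}c_0^*c_1+\hc)$.
\end{lemma}

The Gibbs state converges to $\sigma_N^\e$ as $\beta\to\infty$. So by Lemma \ref{lem:moment}, both means are at most a constant $C$ once $\beta$ is large, depending on $N$ and $\e$. We always take $\beta$ this large.

\begin{lemma}\label{lem:laplace}
Fix $\delta\in(0,1)$. There is a sequence of values of $N$ with the following property. For every $\kappa>0$ there is $C_\kappa$ such that for all $T>0$,
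\[
\liminf_{\e\downarrow0,\ \e\in\mathbb{Q}}\ \liminf_{N\to\infty}\ \sigma_N^\e\big(e^{-T(\widehat\bH_N^\e+V^{\delta,\e})}\big)\geq e^{-\kappa T-C_\kappa}.
\]
\end{lemma}
\begin{proof}
Let $u_\e(h)$ be the mean number, per bond and unit time, of hops that belong to loops with exactly $h$ hops. Thus $\sum_hu_\e(h)\leq C$. Set $p_\e(h)=1/(1+e^{\e h})\leq\frac12$, which is the probability that such a loop has color $c$.

We first show that long loops of color $c$ are rare. The function $F=(N\beta)^{-1}\log Z$ is convex, so
\[
f(\e):=-F'(\e)=\sum_hp_\e(h)u_\e(h)
\]
is non-increasing. Let $0<\e<\e'\leq1$ and $R\in\ZZ_{\geq1}$. Convexity gives $F(\e')-F(\e)\leq-(\e'-\e)f(\e')$. On the other hand,
\[
\frac{1+e^{-\e'h}}{1+e^{-\e h}}\geq\frac{1+e^{-\e'h}}2\geq\max\Big(e^{-\e'h/2},\frac12\Big),
\]
and the mean number of loops with more than $R$ hops is at most $CN\beta/R$. So Jensen's inequality gives
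\[
F(\e')-F(\e)\geq-\frac{\e'}2\sum_{h\leq R}u_\e(h)-\frac CR.
\]
We compare the two bounds and use $p_\e(h)\geq\frac12-\frac{\e h}4$. This yields
\begin{equation}\label{eq:long}
g_R(\e):=\sum_{h>R}p_\e(h)u_\e(h)\leq f(\e)-f(\e')+C\Big(\frac\e{\e'}+\frac1{\e'R}+\e R\Big).
\end{equation}
As $\beta\to\infty$, $f(\e)$ converges to $Je^{-\e}\sigma_N^\e(c_0^*c_1+\hc)$. Choose a sequence of $N$ along which this converges for all rational $\e\in(0,1]$. The limit is bounded and non-increasing in $\e$, so it has a limit as $\e\downarrow0$. By choosing first $\e'$ small and then $R$ large in \eqref{eq:long}, we obtain
\begin{equation}\label{eq:rare}
\lim_{R\to\infty}\ \limsup_{\e\downarrow0,\ \e\in\mathbb Q}\ \limsup_{N\to\infty}\ \limsup_{\beta\to\infty}\ g_R(\e)=0.
\end{equation}

We turn to $Z_T$. By Lemma \ref{lem:loop}, $Z_T(\e)/Z(\e)=\EE_\e\prod_\ell q(\ell)$, where
\[
q(\ell)=(1-p)(1+\delta)^k+p(\delta-1)^k,\qquad p=p_\e(h(\ell)),\quad k=k(\ell).
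\]
If $k$ is even, then $q(\ell)\geq\frac12((1+\delta)^k+(1-\delta)^k)\geq1$. If $k$ is odd, then $q(\ell)\geq1-2p+\delta\geq\delta^{2p}$. In particular, all factors are positive, and Jensen's inequality gives
\[
\log\frac{Z_T(\e)}{Z(\e)}\geq-2\log(1/\delta)\ \EE_\e\sum_{\ell:\,k(\ell)\text{ odd}}p_\e(h(\ell)).
\]
An odd $k(\ell)$ is at least one. So by shift invariance, the loops with more than $R$ hops contribute at most $Tg_R(\e)$ to the last expectation.

Now take $N>2R+2$, and consider a loop with at most $R$ hops and with $k(\ell)$ odd. It stays in $[-R,R+1]$, so it crosses $\{0,1\}$ an even number of times in total. It therefore has hops both inside and outside the time interval $(0,T)$, and it passes through $[-R,R+1]\times\{0,T\}$. The mean number of such loops is at most $CR$. Hence
\[
\log\frac{Z_T(\e)}{Z(\e)}\geq-2\log(1/\delta)\big(Tg_R(\e)+CR\big).
\]
As $\beta\to\infty$, the ratio $Z_T(\e)/Z(\e)$ converges to the expectation in the statement. We conclude by \eqref{eq:rare}.
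\end{proof}

Let $\cK_\delta B:=\cK B+\delta wB$. The next bound allows us to recover spectral measures from local quantities.

\begin{lemma}\label{lem:growth}
If $\sigma$ is a state of the duplicated chain whose marginals are ground states, then $|\sigma(\cK_\delta^j1)|\leq(Cj)^{2j}$ for all $j\geq1$.
\end{lemma}
\begin{proof}
Consider words in the letters $a_x,a_x^*,a'_x,a_x'^*$. The commutator of $\bH$ with a letter is a combination of words of length at most three, whose coefficients have bounded total absolute value. By the Leibniz rule and induction, $\cK_\delta^j1$ is a combination of words of length at most $2j$, whose coefficients have total absolute value at most $C^jj!$.

For such a word $A$, the operator $A^*A$ is diagonal. It is bounded by a product of at most $2j$ factors of the form $n_x+2j$ or $n'_x+2j$. By H\"older's inequality and Lemma \ref{lem:moment}, $|\sigma(A)|^2\leq\sigma(A^*A)\leq(Cj)^{2j}$.
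\end{proof}

We use two classical results on the moment problem \cite[Chapters 3 and 4]{Sch}. Let $\mathcal L$ be a real linear functional on real polynomials in $\lambda$, and let $\lambda_0\in\mathbb{R}$. By Stieltjes' theorem, if $\mathcal L(p^2)\geq0$ and $\mathcal L((\lambda-\lambda_0)p^2)\geq0$ for all $p$, then $\mathcal L$ is represented by a measure on $[\lambda_0,\infty)$. By Carleman's criterion, if $|\mathcal L(\lambda^j)|\leq(Cj)^{2j}$ for all $j\geq1$, then at most one measure on $[\lambda_0,\infty)$ represents $\mathcal L$.

\begin{proof}[Proof of Proposition \ref{prop:seam}]
Fix $\delta\in(0,1)$. Let $N\to\infty$ along a subsequence of the sequence in Lemma \ref{lem:laplace}, and then let $\e\downarrow0$ along rationals, in such a way that $\sigma_N^\e$ converges to a state $\sigma$. This state is translation invariant, and its marginals are ground states. Averaging $\gamma'_\theta$ over $\theta$ sends a balanced polynomial to a sum of tensor products of neutral polynomials. So Proposition \ref{prop:TI} gives
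\begin{equation}\label{eq:average}
\int\sigma(\gamma'_\theta P)\,d\theta=\sbar(P)\qquad\text{for every balanced polynomial }P.
\end{equation}

Consider the spectral measure of $\widehat\bH_N^\e+\gamma'_\theta V^{\delta,\e}$ in the state $\sigma_N^\e$. By \eqref{eq:lower}, it is supported in $[-C_0,\infty)$. If $\Phi$ is a ground vector of $\bH^\e_N$, then $\widehat\bH_N^\e B\Phi=[\bH_N^\e,B]\Phi$. Also, $\bH$ is invariant under $\gamma'_\theta$. Hence the $j$-th moment of the spectral measure converges to $\sigma(\gamma'_\theta\cK_\delta^j1)$.

By Lemma \ref{lem:growth} and Carleman's criterion, the spectral measures converge weakly to the unique probability measure $\nu_\theta$ on $[-C_0,\infty)$ with these moments. For the same reason, $\nu_\theta$ is weakly continuous in $\theta$. Lemma \ref{lem:laplace} now gives $\int e^{-T\lambda}d\nu_0\geq e^{-\kappa T-C_\kappa}$ for all $\kappa,T>0$. Therefore $\nu_0$ gives positive mass to the open set $(-\infty,\delta)$. By weak continuity, so does $\overline\nu:=\int\nu_\theta\,d\theta$. By \eqref{eq:average}, the moments of $\overline\nu$ are $\sbar(\cK_\delta^j1)$.

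We claim that $\int(\lambda-\delta)p^2\,d\overline\nu<0$ for some real polynomial $p$. Otherwise, Stieltjes' theorem would give a measure on $[\delta,\infty)$ with the same moments as $\overline\nu$. This measure would differ from $\overline\nu$, contradicting uniqueness on $[-C_0,\infty)$.

Since $\sbar$ vanishes on commutators with $\bH$, the operators $\cK$ and $\cK_\delta$ are symmetric for the form $(A,B)\mapsto\sbar(A^*B)$. So the balanced polynomial $B=p(\cK_\delta)1$ satisfies
\[
\sbar(B^*\cK_\delta B)=\int\lambda p^2\,d\overline\nu<\delta\int p^2\,d\overline\nu=\delta\,\sbar(B^*B).
\]
We normalize it so that $\sbar(B^*B)=1$. Finally, \eqref{eq:lower} with $\e=\theta=0$ and $\delta=1$, together with $\omega_N\to\ob$, gives $\sbar(B^*\cK_1B)\geq-C_0$. Since $\cK_\delta=(1-\delta)\cK+\delta\cK_1$, we get $(1-\delta)\sbar(B^*\cK B)\leq(1+C_0)\delta$. As $\delta$ is arbitrary, this concludes the proposition.
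\end{proof}

\section{Moving a ground state to a ring}\label{sec:glue}
In this section we improve the bounded excess energy of Lemma \ref{lem:energy} to a vanishing one.

\begin{prop}\label{prop:glue}
Let $\varphi$ be a state dominated by a ground state $\omega$. There are density matrices $\rho_N$ on the rings such that $\rho_N(\widehat H_N)\to0$ and $\rho_N(O)\to\varphi(O)$ for all $O\in\cA$, as $N\to\infty$.
\end{prop}
\begin{proof}
Fix $\kappa>0$ and take $B$ from Proposition \ref{prop:seam}. In this proof the first copy is the infinite chain, the second copy is the ring, and $\bH=H\otimes1+1\otimes H_N$. Let $l<0<r$. We write $\operatorname{Lim}$ for the iterated limit $N\to\infty$, then $r\to\infty$, then $l\to-\infty$. Here $r$ and $-l$ run along a sequence for which \eqref{eq:far} holds for $\varphi$, $\omega$ and $\ob$.

Let $S$ be the unitary that exchanges the two copies on $[l+1,r]$, so that
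\[
S\bH S=\bH+\tau_lV+\tau_rV.
\]
We also twist the phase of the ring, in order to decouple the two ends of this interval. Let $m=\lfloor r/2\rfloor$. Let $g$ vanish outside $[0,4m]$, equal one on $[m,3m]$, and be linear on $[0,m]$ and on $[3m,4m]$. Define
\[
\sU_\theta=\exp\Big(i\theta\sum_xg(x)n'_x\Big),\qquad X_\theta=S\,(\tau_lB)(\tau_rB)\,\sU_\theta.
\]

\emph{Step 1: decoupling.} We claim that for balanced polynomials $P,Q$ and $O\in\cA$,
\begin{equation}\label{eq:decouple}
\operatorname{Lim}\int(\varphi\otimes\omega_N)\big(\sU_\theta^*\,(\tau_lP)(O\otimes1)(\tau_rQ)\,\sU_\theta\big)\,d\theta=\sbar(P)\,\varphi(O)\,\sbar(Q),
\end{equation}
and that the same holds with $\omega$ in place of $\varphi$. We may take $P=P_1\otimes P_2$ and $Q=Q_1\otimes Q_2$, where $P_1,P_2$ have opposite charges, and so do $Q_1,Q_2$. Conjugation by $\sU_\theta$ is trivial near $l$ and is a gauge rotation near $r$. So the integral vanishes unless $Q_2$ is neutral. Since $\omega_N$ is gauge invariant, it then also vanishes unless $P_2$ is neutral. In these cases the right side is zero as well. In the remaining case all four factors are neutral, and the integral equals
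\[
\varphi(\tau_lP_1\,O\,\tau_rQ_1)\ \omega_N(\tau_lP_2\,\tau_rQ_2).
\]
Now \eqref{eq:decouple} follows from $\omega_N\to\ob$ and \eqref{eq:far}.

\emph{Step 2: the total energy.} Let $\Delta_\theta=\sU_\theta^*H_N\sU_\theta-H_N$, acting on the ring. For large $r-l$, a direct computation gives
\begin{equation}\label{eq:total}
X_\theta^*[\bH,X_\theta]=\sU_\theta^*\Big(\tau_l(B^*\cK B)\,\tau_r(B^*B)+\tau_l(B^*B)\,\tau_r(B^*\cK B)\Big)\sU_\theta+X_\theta^*X_\theta\,\Delta_\theta.
\end{equation}
Set $j_x=i(a_x'^*a'_{x+1}-a_{x+1}'^*a'_x)$. Expanding the phases in $\Delta_\theta$, we find
\[
\Delta_\theta=-J\theta\Big(\frac1m\sum_{0\leq x<m}j_x-\frac1m\sum_{3m\leq x<4m}j_x\Big)+O(1/m),
\]
where the error is measured in root mean square. By \eqref{eq:LLN}, the two averages converge to the same constant under $\ob$. Hence $\operatorname{Lim}\sup_\theta\omega_N(\Delta_\theta^2)=0$. The expectation of $(X_\theta^*X_\theta)^2$ is bounded in terms of $B$, by Lemma \ref{lem:moment}. So the last term of \eqref{eq:total} is negligible, and \eqref{eq:decouple} gives
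\begin{equation}\label{eq:cost}
\operatorname{Lim}\int(\omega\otimes\omega_N)\big(X_\theta^*[\bH,X_\theta]\big)\,d\theta=2\,\sbar(B^*\cK B)\leq2\kappa.
\end{equation}

\emph{Step 3: the energy of the ring.} The ground space of $H_N$ is finite dimensional, and its vectors have boundedly many particles. For such a vector $\psi$ and a configuration $\xi$ of the ring, the partial matrix element $A_\xi=\langle\xi|X_\theta|\psi\rangle$ belongs to $\cA$. Indeed, it is a finite sum of matrix units of $[l+1,r]$ multiplied by polynomials. We apply Lemma \ref{lem:energy} to $A_\xi$, sum over $\xi$ and average over $\psi$. This gives $(\omega\otimes\omega_N)(X_\theta^*[H\otimes1,X_\theta])\geq0$. Since $\widehat H_N$ vanishes on the support of $\omega_N$, it follows that
\begin{equation}\label{eq:ring}
(\omega\otimes\omega_N)\big(X_\theta^*(1\otimes\widehat H_N)X_\theta\big)\leq(\omega\otimes\omega_N)\big(X_\theta^*[\bH,X_\theta]\big).
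\end{equation}

Define a positive functional on the ring by
\[
\rho(O):=\int(\varphi\otimes\omega_N)\big(X_\theta^*(1\otimes O)X_\theta\big)\,d\theta.
\]
For fixed $O\in\cA$ and large $r$ and $-l$, we have $S(1\otimes O)S=O\otimes1$. So \eqref{eq:decouple} with $P=Q=B^*B$ gives $\operatorname{Lim}\rho(O)=\varphi(O)$. In particular, $\operatorname{Lim}\rho(1)=1$. If $\varphi\leq C_1\omega$, then by \eqref{eq:cost} and \eqref{eq:ring} the iterated upper limit of $\rho(\widehat H_N)$ is at most $2C_1\kappa$.

The limit in $N$ is the innermost one. Hence, given $\kappa$ and finitely many observables, we can fix $l$ and $r$ so that the following holds for all large $N$. The state $\rho/\rho(1)$ has excess energy at most $3C_1\kappa$, and it is within $\kappa$ of $\varphi$ on these observables. A diagonal argument completes the proof.
\end{proof}

\begin{cor}\label{cor:signfree}
If $\omega,\omega'\in\cG$, then $\omega\otimes\omega'$ is sign-free.
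\end{cor}
\begin{proof}
Take $\rho_N$ and $\rho'_N$ from Proposition \ref{prop:glue}. The excess energy of $\rho_N\otimes\rho'_N$ tends to zero, and its local moments converge. By \eqref{eq:Dsum}, $D_\Lambda(\rho_N\otimes\rho'_N)\to0$ for every $\Lambda$. Now let $N\to\infty$ and then $t\to0$ in Lemma \ref{lem:sign}.
\end{proof}

The next statement is standard for bounded interactions \cite{BR}. In our setting it follows from Proposition \ref{prop:glue}.

\begin{cor}\label{cor:face}
A state $\varphi$ that is dominated by a ground state is a ground state. Consequently, every $\omega\in\cG_e$ is pure.
\end{cor}
\begin{proof}
Take $\rho_N$ from Proposition \ref{prop:glue}. For a finite projection $P$, we have
\[
\rho_N(P\widehat H_NP)=\rho_N(P\widehat H_N)+\rho_N(P[H,P]),\qquad|\rho_N(P\widehat H_N)|^2\leq\rho_N(P\widehat H_NP)\,\rho_N(\widehat H_N).
\]
Since $\rho_N(P[H,P])$ converges, $\rho_N(P\widehat H_NP)$ is bounded, and so $\rho_N(P\widehat H_N)\to0$. If $A$ is finite, then $A^*A$ is a linear combination of finite projections. Therefore
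\[
\varphi(A^*[H,A])=\lim_N\big(\rho_N(A^*\widehat H_NA)-\rho_N(A^*A\widehat H_N)\big)\geq0.
\]
Truncation extends this to polynomials. Finally, the states in a convex decomposition of $\omega$ are dominated by $\omega$, which gives the last claim.
\end{proof}

\section{Coupling a ground state with its shift and proof of Theorem \ref{thm:main}}\label{sec:shift}

\begin{prop}\label{prop:neutral}
Every ground state agrees with $\ob$ on neutral observables.
\end{prop}
\begin{proof}
It is enough to consider $\omega\in\cG_e$, which is pure by Corollary \ref{cor:face}. Let $n\to\infty$ along a subsequence of the sequence in \eqref{eq:far}, chosen so that $\omega\circ\tau_{\pm n}$ converge to states $\omega_\pm$. Both limits agree with $\ob$ on neutral polynomials.

Fix an odd balanced monomial $M$, and define the trigonometric polynomials
\[
z(\theta)=\big(\omega\otimes(\omega_-\circ\gamma_\theta)\big)(M),\qquad z'(\theta)=\big(\omega_+\otimes(\omega\circ\gamma_\theta)\big)(M).
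\]
Averaging over $\theta$ keeps only the terms of $M$ that are neutral in each copy. Since $M$ changes sign when the copies are exchanged,
\begin{equation}\label{eq:opposite}
\int z\,d\theta=(\omega\otimes\ob)(M)=-(\ob\otimes\omega)(M)=-\int z'\,d\theta.
\end{equation}

We now pair $\omega$ with its shift, and set $\sigma_n:=\omega\otimes(\omega\circ\gamma_\theta\circ\tau_{-n})$. By Corollary \ref{cor:signfree}, $\sigma_n$ is sign-free. The monomials $M\,\tau_nM$ and $M^*\,\tau_nM$ are even and balanced. Applying (F2) in each copy, we obtain
\[
0\leq\lim_n\sigma_n(M\,\tau_nM)=z(\theta)z'(\theta),\qquad0\leq\lim_n\sigma_n(M^*\,\tau_nM)=\overline{z(\theta)}\,z'(\theta).
\]
These two non-negative numbers have the same modulus, so they are equal. Thus $z'(\theta)\operatorname{Im}z(\theta)=0$ for all $\theta$. Both factors are trigonometric polynomials, so one of them vanishes identically. In either case, \eqref{eq:opposite} shows that $(\omega\otimes\ob)(M)$ is real.

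The same is true for even balanced monomials, by Corollary \ref{cor:signfree}. So Lemma \ref{lem:swap} with $B=1$, together with \eqref{eq:PF}, gives $\omega(A)=\ob(A)$ for every real neutral polynomial $A$. Linearity and Lemma \ref{lem:energy} extend this to all neutral $A\in\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(\pi,\Omega)$ be the GNS representation of $\mathfrak A$ for $\ob$. The gauge rotations are implemented by unitaries that fix $\Omega$, and they act on the commutant $\pi(\mathfrak A)'$. Suppose that $Y\geq0$ is a gauge invariant element of the commutant. Then $\langle\Omega,Y\pi(\cdot)\Omega\rangle$ is gauge invariant and bounded by a multiple of $\ob$. By Corollary \ref{cor:face} and Proposition \ref{prop:neutral}, it is a multiple of $\ob$. Hence all gauge invariant elements of the commutant are scalars.

Let $\omega\in\cG_e$. We first show that $\omega$ is translation invariant. By Proposition \ref{prop:neutral}, the gauge averages of $\omega$ and of $\omega\circ\tau_1$ both equal $\ob$. So for each $k\in\ZZ$, the functional $\int e^{-ik\theta}\,\omega\circ\gamma_\theta\,d\theta$ is a linear combination of positive functionals bounded by $\ob$. It therefore has the form $\langle\Omega,Y_k\pi(\cdot)\Omega\rangle$ for a unique $Y_k$ in the commutant. Define $Y'_k$ in the same way from $\omega\circ\tau_1$.

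The operators $Y_k$ and $Y'_k$ transform by the same character of the gauge group. Thus $Y_k^*Y_k$, $Y_kY_k^*$ and $Y_k^*Y'_k$ are scalars. Let $\Sigma$ be the set of $k$ such that $\omega$ does not vanish identically on observables of charge $k$. For $k\in\Sigma$ we have $Y_k\neq0$, and so $Y_k'=\lambda Y_k$ for some $\lambda\in\mathbb{C}$. This means that
\[
\omega(\tau_1A)=\lambda\,\omega(A)\qquad\text{for all $A$ of charge $k$}.
\]
Choose a product $A$ of operators $a_x,a_x^*$ that has charge $k$ and satisfies $\omega(A)\neq0$. The numbers $\omega(\tau_nA)$, $n\in\ZZ$, are bounded, so $|\lambda|=1$. By \eqref{eq:PF}, Proposition \ref{prop:neutral} and (F2),
\[
0\leq\ob(A^*\tau_nA)=\omega(A^*\tau_nA)=|\omega(A)|^2\lambda^n+o(1).
\]
Hence $\lambda^n\to1$, which forces $\lambda=1$. For $k\notin\Sigma$, both $\omega$ and $\omega\circ\tau_1$ vanish on observables of charge $k$. So $\omega$ is translation invariant.

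Now let $\omega'$ be another element of $\cG_e$. If $A$ and $B$ have the same charge, then (F2) and Proposition \ref{prop:neutral} give
\[
\overline{\omega(A)}\,\omega(B)=\lim_n\ob(A^*\tau_nB)=\overline{\omega'(A)}\,\omega'(B).
\]
So $\omega'$ also vanishes on the charges outside $\Sigma$. For $k\in\Sigma$, there is $\chi(k)$ of modulus one such that $\omega'=\chi(k)\omega$ on observables of charge $k$.

We have $\omega(A\,\tau_nB)\to\omega(A)\omega(B)$ for all $A,B$, and the same for $\omega'$. It follows that $\Sigma$ is closed under addition and that $\chi$ is multiplicative. Taking adjoints shows that $\Sigma=-\Sigma$. Thus $\chi$ is a character of a subgroup of $\ZZ$, and $\chi(k)=e^{ik\theta}$ for some $\theta$. This says that $\omega'=\omega\circ\gamma_\theta$. Conversely, gauge rotations preserve $\cG_e$. The theorem follows with $\omega_*=\omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
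A gauge invariant state is determined by its values on neutral observables. By Lemma \ref{lem:moment}, every subsequence of the finite volume ground states has a limit point in $\cG$. Both claims now follow from Proposition \ref{prop:neutral}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mott}]
Suppose that $\varrho$ is constant on $[\mu-\kappa,\mu+\kappa]$, and let $\mu'=\mu\pm\kappa$. The gauge invariant ground states for $\mu$ and $\mu'$ have the same density, and each is minimal for its own chemical potential. So each is minimal for both, and they coincide by Proposition \ref{prop:TI}. Writing \eqref{eq:gs} for these two values of $\mu'$, we get $\ob(A^*[H,A])\geq\kappa\,\ob(A^*A)$ for every polynomial $A$ of non-zero charge.

We apply this to $A_L=L^{-1}\sum_{x=1}^L\tau_xA$. By Theorem \ref{thm:main} and Lemma \ref{lem:energy},
\[
\kappa|\omega_*(A)|^2\leq\kappa\,\ob(A_L^*A_L)\leq\ob(A_L^*[H,A_L])+\ob(A_L[H,A_L^*])=\ob\big([A_L^*,[H,A_L]]\big)=O(1/L).
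\]
Hence $\omega_*$ is gauge invariant, and $\cG=\{\ob\}$.
\end{proof}

\appendix
\section{The loop representation of the duplicated chain}\label{sec:loop}
\begin{proof}[Proof of Lemma \ref{lem:loop}]
The space with $n$ particles in total is the symmetric subspace of $(\ell^2(\ZZ/N\ZZ)\otimes\mathbb{C}^2)^{\otimes n}$, where $\mathbb{C}^2$ carries the color. By \eqref{eq:dup}, $\bH^\e_N$ is the restriction to this subspace of
\[
\sum_x\Big(\frac U2s_x(s_x-1)-\mu s_x\Big)-J\sum_{i=1}^n\big(\mathsf{A}\otimes\operatorname{diag}(1,e^{-\e})\big)_i-\frac U2\sum_{i<j}\mathbf{1}_{\{x_i=x_j\}}Q_{ij}.
\]
Here $\mathsf A$ is the adjacency matrix of the ring, and $x_i$ is the position of particle $i$. The operator $Q_{ij}$ acts on the colors of particles $i$ and $j$ as
\[
Q=\big(|bb\rangle+|cc\rangle\big)\big(\langle bb|+\langle cc|\big).
\]
We write the projection on the symmetric subspace as the average over permutations, and expand the exponential in the last two sums.

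A term of this expansion consists of $n$ nearest neighbor paths on the time interval $[0,\beta]$, a permutation that matches their final positions to their initial positions, and a finite set of \emph{bars}. A bar is a time together with two paths that are at the same site at that time. We give the term the weight
\[
\frac1{n!}\,J^{\#\text{hops}}\Big(\frac U2\Big)^{\#\text{bars}}\exp\Big(-\int_0^\beta\sum_x\Big(\frac U2s_x(t)(s_x(t)-1)-\mu s_x(t)\Big)dt\Big),
\]
with Lebesgue measure for the times of the hops and bars. Close the paths using the permutation. At each bar, cut the two paths, and join the two earlier ends to each other and the two later ends to each other. This produces a collection of loops. Let $\mathfrak m$ be the resulting measure, summed over $n$. It is invariant under rotations of the ring. It is also invariant under time shifts, since continuing the paths through the permutation is a weight preserving bijection.

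It remains to sum over colors. Hops preserve color. An entry of $Q$ equals one if the two earlier colors agree and the two later colors agree, and it is zero otherwise. So a coloring contributes exactly when it is constant on each loop. A loop $\ell$ contributes the factor $1$ if its color is $b$, and $e^{-\e h(\ell)}$ if its color is $c$. This gives the formula for $Z(\e)$. All terms are non-negative, and the sum is finite because $U>0$.

Adding $V^{\delta,\e}$ during the time interval $(0,T)$ multiplies each hop across $\{0,1\}$ in that interval by $1+\delta$ or by $\delta-1$, according to its color. This gives the formula for $Z_T(\e)$. The series converges absolutely, as we see by replacing $\delta-1$ with $1+\delta$.

Finally, the number of vertical segments through $(x,t)$ is $s_x(t)$, and inserting $s_0$ in the trace gives its mean. Applying $J\partial_J$ to $\log Z(\e)$ gives the mean number of hops.
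\end{proof}

\end{document}
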